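\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dvol}{\operatorname{dv}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Nearly K\"ahler deformations of the flag manifold]{A short proof that nearly K\"ahler deformations of the flag manifold are obstructed}
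\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homogeneous nearly K\"ahler structure on $SU(3)/T^2$ has an $8$--dimensional space of infinitesimal deformations. Foscolo proved that every non-zero one is obstructed to second order. We give an elementary proof of this theorem. One application of Stokes' Theorem shows that an unobstructed direction is a critical point of an explicit cubic form, and a positivity argument shows that on the flag manifold this form is a non-zero multiple of the determinant.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian $6$--manifold is \emph{nearly K\"ahler} if it carries a real Killing spinor. By B\"ar \cite{Bar}, such manifolds are the links of cones with holonomy contained in $G_2$. In terms of differential forms, a nearly K\"ahler structure is an $SU(3)$ structure $(\omega,\Omega)$ such that
\begin{equation}\label{eq:NK}
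d\omega=3\Real\Omega,\qquad d\Imag\Omega=-2\omega^2.
\end{equation}

Compact examples are hard to find. There are homogeneous structures on $S^6$, $S^3\times S^3$, $\CP^3$ and the flag manifold $\F_3=SU(3)/T^2$, and the first simply connected inhomogeneous ones are due to Foscolo--Haskins \cite{FH}. It is therefore natural to try to deform the homogeneous structures.

Moroianu--Nagy--Semmelmann \cite{MNS} reduced the linearisation of \eqref{eq:NK} to an eigenvalue problem for the Laplacian, which Moroianu--Semmelmann \cite{MS} solved on $S^3\times S^3$, $\CP^3$ and $\F_3$. Of these, only $\F_3$ has infinitesimal deformations, and they form a copy of $\mathfrak{su}_3$. Whether they can be integrated remained open until Foscolo \cite{Foscolo} proved the following result.

\begin{theorem*}
Every non-trivial infinitesimal deformation of the homogeneous nearly K\"ahler structure on $\F_3$ is obstructed to second order. In particular, none is tangent to a smooth curve of nearly K\"ahler structures.
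\end{theorem*}

The proof in \cite{Foscolo} rewrites \eqref{eq:NK} using Hitchin's theory of stable forms \cite{Hitchin} and an auxiliary vector field, and finds the cokernel of the linearised equations by means of Dirac-type operators. It then computes the quadratic term of Hitchin's duality map and analyses the resulting integral with the Peter--Weyl Theorem. Schwahn \cite{Schwahn} later showed that the same directions are obstructed even as Einstein deformations, by evaluating Koiso's obstruction integral \cite{Koiso}, which involves second covariant derivatives of the variation of the metric. Nagy--Semmelmann \cite{NS} obtained analogous results for nearly parallel $G_2$ structures.

The proof given here has two steps. First, on any compact nearly K\"ahler manifold, we apply Stokes' Theorem to a single $5$--form. The only algebraic fact needed to read off the outcome is that a complex volume form is a product of three $1$--forms. We find that a direction which is unobstructed to second order is a critical point of an explicit cubic form $C$. Second, on $\F_3$ symmetry forces $C$ to be a multiple of the determinant. The multiple is not zero because both terms of $C$ are positive at the matrix $\operatorname{diag}(2,-1,-1)$. Neither step uses elliptic theory, the Hodge star, curvature or harmonic analysis. The one result we quote is the list of infinitesimal deformations from \cite{MNS,MS}, on which \cite{Foscolo} and \cite{Schwahn} also rely.

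Several ideas come from earlier work. Looking for an obstruction at second order is Koiso's method \cite{Koiso}. Our condition is a form of the orthogonality condition of \cite[\S 5.1]{Foscolo}. There it is also shown to be sufficient for solvability at second order, which the Theorem does not require. The use of a perturbed complex coframe, the two monomials in \eqref{eq:C:flag} and the reduction to the determinant also appear in \cite[\S 5]{Foscolo}. The closing observation, that the invariant cubic on $\mathfrak{su}_n$ has no non-zero critical point for odd $n$, is familiar from rigidity theorems for Einstein metrics and Ricci solitons, \emph{cf.} \cite{Koiso,Kroencke,BHMW,Schwahn}. The simplification lies in the direct derivation of the obstruction (Proposition \ref{prop:obstruction}) and in the proof that it does not vanish (Proposition \ref{prop:cubic}).

Section 2 contains the linear algebra, Section 3 derives the obstruction and Section 4 applies it to the flag manifold.

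\section{$SU(3)$ structures and decomposable forms}

Throughout, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$ and $\sum$ is the sum over the three such permutations.

An \emph{$SU(3)$ structure} on a $6$--manifold is a pair of forms which can locally be written as
\[
\omega=\tfrac{i}{2}\sum\theta_a\wedge\ol\theta_a,\qquad \Omega=\theta_1\wedge\theta_2\wedge\theta_3,
\]
where the real and imaginary parts of the $1$--forms $\theta_a$ form a coframe. The $\theta_a$ span the $(1,0)$--forms of an almost complex structure, and types of forms will always refer to this fixed structure. The volume form $\dvol=\tfrac16\omega^3$ satisfies
\begin{equation}\label{eq:volume}
\ol\Omega\wedge\Omega=8i\dvol.
\end{equation}

A $(2,1)$--form can be written uniquely as $\gamma=\sum\alpha_a\wedge\theta_b\wedge\theta_c$ with $\alpha_a$ of type $(0,1)$. We set
\[
D(\gamma)=\alpha_1\wedge\alpha_2\wedge\alpha_3\wedge\Omega.
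\]
If the $\theta_a$ are changed by a matrix in $SU(3)$, then the $\alpha_a$ change by the same matrix. Hence $D(\gamma)$ is a well-defined complex $6$--form, cubic in $\gamma$.

A complex $3$--form is \emph{decomposable} if at each point it is a product of three complex $1$--forms.

\begin{lemma}\label{lem:decomposable}
Let $\Omega_t=\Omega+t\gamma+O(t^2)$ be a smooth curve of decomposable $3$--forms. Then $\gamma$ has type $(3,0)+(2,1)$. If $\gamma$ has type $(2,1)$, then for every $(2,1)$--form $\gamma'$
\[
\gamma'\wedge\Omega_t=t^2\,\frac{d}{ds}\Big|_{s=0}D(\gamma+s\gamma')+O(t^3).
\]
\end{lemma}

\begin{proof}
We work at a point. For small $t$ the $(3,0)$--part $f_t\Omega$ of $\Omega_t$ is non-zero, so the $(1,0)$--parts of the three factors of $\Omega_t$ are linearly independent. Taking linear combinations of the factors, we can write
\[
\Omega_t=f_t\,(\theta_1+\beta_1)\wedge(\theta_2+\beta_2)\wedge(\theta_3+\beta_3)
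\]
with $\beta_a=\beta_a(t)$ of type $(0,1)$. The $(2,1)$--part of $\Omega_t$ is $f_t\sum\beta_a\wedge\theta_b\wedge\theta_c$. So $f_t$ and $\beta_a$ are smooth in $t$, with $f_0=1$ and $\beta_a=t\alpha_a+O(t^2)$ for some $\alpha_a$, and
\[
\gamma=\dot f_0\,\Omega+\sum\alpha_a\wedge\theta_b\wedge\theta_c.
\]
Now let $\gamma'=\sum\alpha'_a\wedge\theta_b\wedge\theta_c$. Since a product of four $(0,1)$--forms vanishes,
\[
\gamma'\wedge\Omega_t=f_t\sum\alpha'_a\wedge\theta_b\wedge\theta_c\wedge\theta_a\wedge\beta_b\wedge\beta_c
=t^2\sum\alpha'_a\wedge\alpha_b\wedge\alpha_c\wedge\Omega+O(t^3).\qedhere
\]
\end{proof}

\section{Deformations of nearly K\"ahler structures}

Let $(M,\omega,\Omega)$ be a compact nearly K\"ahler manifold.

\subsection{First and second order deformations}

An \emph{infinitesimal deformation} is a tangent vector $(\eta,\gamma)$ at $(\omega,\Omega)$ to the space of $SU(3)$ structures which solves the linearisation of \eqref{eq:NK},
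\begin{equation}\label{eq:linear}
d\eta=3\Real\gamma,\qquad d\Imag\gamma=-4\,\omega\wedge\eta.
\end{equation}
It is \emph{trivial} if it equals $(\mathcal L_X\omega,\mathcal L_X\Omega)$ for a vector field $X$.

\begin{definition}\label{def:second}
A \emph{second order deformation} in the direction $(\eta,\gamma)$ is a smooth curve of real $2$--forms $\omega_t=\omega+t\eta+O(t^2)$ and decomposable complex $3$--forms $\Omega_t=\Omega+t\gamma+O(t^2)$ such that
\begin{equation}\label{eq:second}
d\omega_t=3\Real\Omega_t+O(t^3),\qquad d\Imag\Omega_t=-2\omega_t^2+O(t^3).
\end{equation}
If there is none, $(\eta,\gamma)$ is \emph{obstructed to second order}.
\end{definition}

\begin{remark}
The definition in \cite[\S 5.1]{Foscolo} asks for the $2$--jet of a curve of $SU(3)$ structures satisfying \eqref{eq:second}. Of the algebraic conditions on an $SU(3)$ structure we have kept only the decomposability of $\Omega_t$. A direction which is obstructed in our sense is therefore obstructed in the sense of \cite{Foscolo}.
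\end{remark}

\subsection{A cubic obstruction}

Let $\mathcal V$ be the real vector space of infinitesimal deformations $(\eta,\gamma)$ with $\gamma$ of type $(2,1)$. Define a cubic form on $\mathcal V$ by
\[
C(\eta,\gamma)=\int_M\big(2\eta^3-9\Imag D(\gamma)\big).
\]

\begin{prop}\label{prop:obstruction}
If there is a second order deformation in the direction $(\eta,\gamma)\in\mathcal V$, then $(\eta,\gamma)$ is a critical point of $C$.
\end{prop}

\begin{proof}
Let $(\omega_t,\Omega_t)$ be the second order deformation and let $(\eta',\gamma')\in\mathcal V$. By \eqref{eq:linear} for $(\eta',\gamma')$ and by \eqref{eq:second}, up to $O(t^3)$ we have
\begin{align*}
&d\big(\eta'\wedge\Imag\Omega_t-\omega_t\wedge\Imag\gamma'\big)\\
&\qquad=3\Real\gamma'\wedge\Imag\Omega_t-2\eta'\wedge\omega_t^2-3\Real\Omega_t\wedge\Imag\gamma'+4\,\omega_t\wedge\omega\wedge\eta'\\
&\qquad=3\Imag(\gamma'\wedge\Omega_t)-2\eta'\wedge(\omega_t-\omega)^2+2\eta'\wedge\omega^2.
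\end{align*}
Integrate over $M$ and take the coefficient of $t^2$. Stokes' Theorem and Lemma \ref{lem:decomposable} give
\[
0=\int_M\Big(3\,\frac{d}{ds}\Big|_{s=0}\Imag D(\gamma+s\gamma')-2\eta'\wedge\eta^2\Big)
=-\frac13\,\frac{d}{ds}\Big|_{s=0}C(\eta+s\eta',\gamma+s\gamma').\qedhere
\]
\end{proof}

\section{The flag manifold}

\subsection{The homogeneous structure}

We identify forms on $\F_3=SU(3)/T^2$ with their pull-backs to $SU(3)$. Write the Maurer--Cartan form as
\[
\vartheta=i\,g^{-1}dg=\begin{pmatrix}\tau_1&\theta_3&\ol\theta_2\\ \ol\theta_3&\tau_2&\theta_1\\ \theta_2&\ol\theta_1&\tau_3\end{pmatrix},
\]
with $\tau_a$ real. The off-diagonal entries of the equation $d\vartheta=i\,\vartheta\wedge\vartheta$ are
\[
d\theta_a=i(\tau_b-\tau_c)\wedge\theta_a-i\,\ol\theta_b\wedge\ol\theta_c.
\]
The forms $\omega_a=\tfrac i2\theta_a\wedge\ol\theta_a$ and $\Omega=\theta_1\wedge\theta_2\wedge\theta_3$ descend to $\F_3$, and these equations give
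\begin{equation}\label{eq:structure}
d\omega_a=\Real\Omega,\qquad d\Omega=-4i\sum\omega_b\wedge\omega_c.
\end{equation}
Thus $\omega=\omega_1+\omega_2+\omega_3$ and $\Omega$ satisfy \eqref{eq:NK}. This is the homogeneous nearly K\"ahler structure. Its volume form is $\dvol=\omega_1\wedge\omega_2\wedge\omega_3$.

\subsection{Infinitesimal deformations}

Let $\mathcal H=i\,\mathfrak{su}_3$ be the space of traceless Hermitian $3\times3$ matrices. For $A\in\mathcal H$ define functions of $g\in SU(3)$ by
\[
H=g^{-1}Ag=\begin{pmatrix}x_1&\ol z_3&z_2\\ z_3&x_2&\ol z_1\\ \ol z_2&z_1&x_3\end{pmatrix}.
\]
The functions $x_a$ and $z_1z_2z_3$ and the $1$--forms $z_a\theta_a$ descend to $\F_3$. Set
\[
\eta_A=x_1\omega_1+x_2\omega_2+x_3\omega_3.
\]

On a compact nearly K\"ahler manifold other than the round sphere, \cite[Theorem 4.2]{MNS} identifies the infinitesimal deformations modulo trivial ones with the coclosed primitive $(1,1)$--forms $\eta$ such that $\triangle\eta=12\eta$. In this identification $\eta$ is the variation of $\omega$. By \cite[Corollary 6.1]{MS}, on $\F_3$ these forms are exactly the $\eta_A$. We use these two results in the following form.

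\begin{theorem}[\cite{MNS,MS}]\label{thm:linear}
For each $A\in\mathcal H$ there is a $3$--form $\gamma_A$ such that $(\eta_A,\gamma_A)$ is an infinitesimal deformation of $\F_3$. Every infinitesimal deformation of $\F_3$ is the sum of one of these and a trivial one.
\end{theorem}

\begin{lemma}\label{lem:gamma}
We have $\gamma_A=-\tfrac13\sum(z_c\ol\theta_b+z_b\ol\theta_c)\wedge\theta_b\wedge\theta_c$. In particular, $A\mapsto(\eta_A,\gamma_A)$ is a linear map from $\mathcal H$ to $\mathcal V$.
\end{lemma}

\begin{proof}
The diagonal entries of $dH=i(\vartheta H-H\vartheta)$ are $dx_a=2\Real(iz_c\theta_c-iz_b\theta_b)$. By \eqref{eq:structure} and $\sum x_a=0$,
\begin{align*}
3\Real\gamma_A=d\eta_A=\sum dx_a\wedge\omega_a
&=-\Real\sum(z_c\theta_c-z_b\theta_b)\wedge\theta_a\wedge\ol\theta_a\\
&=-\Real\sum(z_b\ol\theta_c+z_c\ol\theta_b)\wedge\theta_b\wedge\theta_c,
\end{align*}
where the last step relabels the indices cyclically. By Lemma \ref{lem:decomposable} the form $\gamma_A$ has type $(3,0)+(2,1)$, so it is determined by its real part.
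\end{proof}

\subsection{The cubic form}

Write $C(A)=C(\eta_A,\gamma_A)$. We have $\eta_A^3=6x_1x_2x_3\dvol$ and, by Lemma \ref{lem:gamma} and \eqref{eq:volume},
\[
D(\gamma_A)=-\frac1{27}\det\begin{pmatrix}0&z_3&z_2\\ z_3&0&z_1\\ z_2&z_1&0\end{pmatrix}\ol\Omega\wedge\Omega=-\frac{16i}{27}\,z_1z_2z_3\dvol.
\]
Therefore
\begin{equation}\label{eq:C:flag}
C(A)=\int_{\F_3}\Big(12\,x_1x_2x_3+\tfrac{16}{3}\Real(z_1z_2z_3)\Big)\dvol.
\end{equation}

\begin{prop}\label{prop:cubic}
There is a constant $\kappa>0$ such that $C(A)=\kappa\det A$ for all $A\in\mathcal H$.
\end{prop}

\begin{proof}
Up to a positive factor, the integral \eqref{eq:C:flag} is a mean over $g\in SU(3)$ with respect to Haar measure. So $C$ is invariant under conjugation, and $C(A)$ is a symmetric homogeneous cubic in the eigenvalues of $A$. As these add up to zero, $C(A)=\kappa\det A$ for some real $\kappa$.

To find the sign of $\kappa$ take $A=\operatorname{diag}(2,-1,-1)$, which has determinant $2$. If $u=(u_1,u_2,u_3)$ is the first row of $g$, then $H=3u^\ast u-I$. Hence
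\[
z_1z_2z_3=27\,|u_1u_2u_3|^2\geq0,\qquad x_a=3|u_a|^2-1.
\]
The vector $u$ is uniformly distributed on the unit sphere of $\C^3$. Polar coordinates in each factor $\C$ show that $(|u_1|^2,|u_2|^2,|u_3|^2)$ is uniformly distributed on the standard triangle, so $p=|u_a|^2$ has density $2(1-p)$ on $[0,1]$. Since $\sum x_a=0$ we have $x_1x_2x_3=\tfrac13\sum x_a^3$, and the mean of this function is
\[
\int_0^1(3p-1)^3\,2(1-p)\,dp=\frac15>0.
\]
Thus $C(A)>0$ by \eqref{eq:C:flag}, and $\kappa>0$.
\end{proof}

\subsection{Every direction is obstructed}

We can now prove the theorem stated in the Introduction.

\begin{theorem}\label{thm:main}
Every non-trivial infinitesimal deformation of the homogeneous nearly K\"ahler structure on $\F_3$ is obstructed to second order. In particular, none is tangent to a smooth curve of nearly K\"ahler structures.
\end{theorem}

\begin{proof}
Let $(\omega_t,\Omega_t)$ be a second order deformation in the direction of an infinitesimal deformation $(\eta,\gamma)$. By Theorem \ref{thm:linear},
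\[
(\eta,\gamma)=(\eta_A,\gamma_A)+(\mathcal L_X\omega,\mathcal L_X\Omega)
\]
for some $A\in\mathcal H$ and some vector field $X$. Pulling $(\omega_t,\Omega_t)$ back by the time $t$ flow of $-X$ gives a second order deformation in the direction $(\eta_A,\gamma_A)$.

By Propositions \ref{prop:obstruction} and \ref{prop:cubic}, $A$ is a critical point of the function $\det A=\tfrac13\tr A^3$ on $\mathcal H$. This means that $\tr(A^2B)=0$ for all $B\in\mathcal H$, so $A^2=\lambda^2I$ for some real $\lambda$. The three eigenvalues of $A$ are then $\pm\lambda$, so $0=\tr A$ is an odd multiple of $\lambda$. Hence $A=0$ and $(\eta,\gamma)$ is trivial.

The last assertion follows because a smooth curve of nearly K\"ahler structures is a second order deformation in the direction of its tangent vector.
\end{proof}

\end{document}
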